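\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\T{\mathcal T}
\def\Nt{\widetilde N}
\def\Wt{\widetilde W}
\def\Se{\Sigma_{\rm e}}
\def\Me{M_{\rm e}}

\title{A sharp bound on the duration of isotropization in a strongly coupled non-Abelian plasma at any subextremal charge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study homogeneous isotropization of strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills plasma, using the full nonlinear Einstein-Maxwell equations of the dual description. For all smooth initial data with an apparent horizon, of any size or shape, we prove that the time-smoothed relative pressure anisotropy obeys $|\bar p(t_1)\,\bar p(t_2)|\le C e^{-\pi T|t_2-t_1|}$. Here $T$ is the equilibrium temperature, and $C$ does not depend on the initial anisotropy. We construct solutions which saturate this inequality up to a constant. The longest possible interval between the first and last times at which the anisotropy exceeds $\eta$ is therefore $(2/\pi T)\,[\ln(1/\eta)+O(1)]$. The coefficient is exactly the same for every charge density below extremality, including zero. No such bound holds in the linearized theory. We also show that the onset of the anisotropy, unlike its duration, can be delayed without limit.
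\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{Mal} turns the evolution of strongly coupled, large $N_{\rm c}$, $\mathcal N=4$ supersymmetric Yang-Mills plasma into an initial value problem in classical gravity. The simplest example far from equilibrium is the relaxation of a homogeneous but anisotropic plasma \cite{CY,H1,H2}. In large samples of numerical solutions the pressure anisotropy disappears within a time of roughly $1/T$, and the linearized equations reproduce it to about 20\%.

Fuini and Yaffe \cite{FY} added a charge density or a magnetic field to this problem. For Gaussian initial pulses, and charge densities up to 80\% of the extremal value, they found a nearly linear response whose time course barely depends on the charge or the field. They summarized their data by the fit $t_{\rm peak}\approx2.04/r_{\rm eff}$, where $r_{\rm eff}$ is the radial position of the leading edge of the pulse. They also asked whether pulses placed ever closer to the horizon could postpone a response of fixed size indefinitely, and expected that they could not.

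Later studies computed the relevant quasinormal modes \cite{JK}, and extended the numerical evolutions to other theories and observables \cite{ACF,CRN,CK}. Nonlinear exponential decay has been proved for closely related Einstein-scalar systems in anti-de Sitter (AdS) space, for small initial data \cite{HS,DW}. A general \emph{lower} bound of order $1/T$ on a local equilibration time has recently been established \cite{QMD}. We know of no upper bound on the isotropization time which holds for all initial data, even at zero charge.

In this paper we derive such a bound and show that it is optimal. Let $p(t)=\Delta\mathcal P(t)/\langle T^{00}\rangle$ be the relative pressure anisotropy. Fix a time resolution by choosing a smooth function $\chi$ of unit integral, compactly supported in an interval $(0,\tau)$, and put
\begin{equation}
\bar p(t)=\int dt'\,\chi(t')\,p(t+t') .
\end{equation}
For any charge density $|\rho|<\rho_{\max}$, and zero magnetic field, we prove the following.
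\begin{enumerate}
\item Every smooth solution whose initial data have an apparent horizon satisfies
\begin{equation}\label{main}
|\bar p(t_1)\,\bar p(t_2)|\le C\,e^{-\pi T|t_2-t_1|},\qquad t_1,t_2\ge0 .
\end{equation}
The constant $C$ depends only on $\rho/\rho_{\max}$ and on $\chi$ (in thermal units).
\item There is a constant $c>0$ such that, whenever
\begin{equation}\label{converse}
0\le\eta_1,\eta_2\le c,\qquad Tt_2\ge1/c,\qquad \eta_1\eta_2\le c\,e^{-\pi Tt_2},
\end{equation}
some such solution has $\bar p(0)=\eta_1$ and $\bar p(t_2)=\eta_2$. If $\eta_1=0$, its anisotropy vanishes identically until the time $t_2$.
\end{enumerate}
Define the maximal duration $D(\eta)$ as the supremum of $t_2-t_1$, over all these solutions and all pairs of times at which $|\bar p|\ge\eta$. The two statements give
\begin{equation}\label{duration}
D(\eta)=\frac{2}{\pi T}\Big[\ln\frac1\eta+O(1)\Big],\qquad\eta\to0 .
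\end{equation}
At leading order the charge enters only through $T$. This is an exact form of the insensitivity seen in ref.~\cite{FY}, valid for arbitrary initial profiles and for all subextremal charge densities. The case $\eta_1=0$ answers the question about delay, with the answer opposite to the one expected there.

The mechanism behind (\ref{main}) is the exponential blueshift of radiation crossing near a horizon. For thin shells this effect is familiar from the work of Dray and 't~Hooft, Redmount, and Shenker and Stanford \cite{DtH,Red,SS}. Our use of the Hawking mass and of integrated (Morawetz) estimates follows methods of refs.~\cite{DR,HS,DW}. The treatment of quasinormal modes as eigenvalues of a semigroup generator is due to Warnick \cite{War}.

Section~\ref{sec:ing} collects the field equations and their monotonicity properties. Section~\ref{sec:tech} derives estimates which hold uniformly in the initial data. Section~\ref{sec:res} proves the two statements above and gives an exact formula for the onset time. Section~\ref{sec:disc} discusses the meaning and the limits of these results.

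\section{Ingredients}\label{sec:ing}

\subsection{Holographic description}

We use the five dimensional Einstein-Maxwell system and the normalizations of ref.~\cite{FY}, with unit AdS radius. The metric is
\begin{equation}
ds^2=2\,dv\,(dr-A\,dv)+\Sigma^2\big[e^{B}(dx^2+dy^2)+e^{-2B}dz^2\big],
\end{equation}
where $A$, $B$ and $\Sigma$ depend on $v$ and $r$. Initial data consist of $B(0,r)$ and the rescaled energy and charge densities $\varepsilon$ and $\rho$.

Solutions are taken to be smooth outside the apparent horizon, over the time interval considered, and to have the usual expansion in powers of $1/r$. We fix the radial shift so that $\Sigma=r+O(r^{-7})$. Then
\begin{equation}
B=b(v)\,r^{-4}+O(r^{-5}),\qquad p(t)=3b(t)/\varepsilon ,
\end{equation}
and $\varepsilon$, $\rho$ and $b$ determine the whole expansion.

\subsection{Equilibrium solutions}

Define
\begin{equation}
M=\tfrac43\varepsilon,\quad q=\tfrac13\rho^2,\quad P(\Sigma)=\Sigma^4+q\,\Sigma^{-2},\quad F_0=P-M,\quad U=F_0/\Sigma^2 .
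\end{equation}
The Reissner-Nordstr\"om brane has $B=0$, $\Sigma=r$ and $2A=U$. The function $P$ is increasing for $\Sigma>\Se=(q/2)^{1/6}$, and its infimum is $\Me=3\Se^4$. The condition $|\rho|<\rho_{\max}$ is the same as $M>\Me$.

We use scale invariance to put the equilibrium horizon at $\Sigma=1$. Then $M=1+q$ with $0\le q<2$, and the surface gravity is
\begin{equation}
\kappa\equiv2\pi T=\tfrac12U'(1)=2-q .
\end{equation}
In equilibrium, the round trip time for light between radius $\Sigma>1$ and the boundary is
\begin{equation}
\ell_{\rm eq}(\Sigma)=2\int_\Sigma^\infty\frac{ds}{U(s)} .
\end{equation}

Below, $C$ and $c$ denote positive constants which may change from line to line. They may depend on $q$, on $\chi$ and on any displayed arguments, but never on the solution or on the time interval. We write $X\asymp Y$ for $cY\le X\le CY$.

\subsection{Null coordinates and mass function}

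Label each outgoing radial light ray by the time $u$ at which it reaches the boundary, and let $\ell=u-v$. The boundary is at $\ell=0$. The two dimensional part of the metric becomes $-\Omega^2du\,dv$, with $\Omega^2=-2r_u$. The operators $\nabla$ and $\Box=-4\Omega^{-2}\partial_u\partial_v$ will refer to this two dimensional metric. A boundary time interval $[t,t']$ is the base of a triangle
\begin{equation}
\T[t,t']=\{t\le v<u\le t'\},
\end{equation}
whose two null sides meet at the vertex $(u,v)=(t',t)$.

In the field equations of ref.~\cite{FY}, substitute $\partial_r=-2\Omega^{-2}\partial_u$, $d_+=\partial_v$ and $\partial_rA=\partial_v\ln\Omega^2$. With $f=|\nabla\Sigma|^2=-4\Sigma_u\Sigma_v/\Omega^2$, they become
\begin{gather}
\partial_u\frac{\Sigma_u}{\Omega^2}=-\frac{\Sigma B_u^2}{2\Omega^2},\qquad
\partial_v\frac{\Sigma_v}{\Omega^2}=-\frac{\Sigma B_v^2}{2\Omega^2},\label{ray}\\
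\Sigma^2\Box\Sigma+2\Sigma f=P',\qquad \nabla\cdot(\Sigma^3\nabla B)=0,\label{wave}\\
\Box\ln(\Sigma^2\Omega^2)=(P'/\Sigma^2)'-\tfrac32|\nabla B|^2 .\label{omega}
\end{gather}
They are invariant under time reversal, $(u,v)\to(-v,-u)$.

Introduce $F=\Sigma^2f$, the mass function $m=P-F$, the mass deficit $\Delta=M-m=F-F_0$, and
\begin{equation}
\frac1N=-\frac{2\Sigma_u}{\Omega^2},\quad \frac1\Nt=\frac{2\Sigma_v}{\Omega^2},\quad
W=2\Sigma^2\Sigma_v=NF,\quad \Wt=-2\Sigma^2\Sigma_u=\Nt F .
\end{equation}
These definitions imply
\begin{equation}\label{product}
\frac1{N\Nt}=\frac f{\Omega^2},\qquad F=\frac{W\Wt}{\Sigma^2\Omega^2}.
\end{equation}
Equations (\ref{ray}) and (\ref{wave}) give
\begin{gather}
\partial_uN^{-1}=\Sigma B_u^2/\Omega^2,\qquad \partial_v\Nt^{-1}=-\Sigma B_v^2/\Omega^2,\label{dN}\\
-W_u=\Wt_v=\tfrac12\Omega^2P',\label{dW}\\
m_u=-\Sigma^3B_u^2/\Nt,\qquad m_v=\Sigma^3B_v^2/N .\label{dm}
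\end{gather}
At the boundary $N=\Nt=1$ and $m=M$. Hence, throughout any triangle,
\begin{equation}
0<N,\Nt\le1,\qquad\Sigma_u<0<\Sigma_v,\qquad F>0 ,
\end{equation}
and $\Delta$ is non-negative and grows toward the vertex. We may use $\Sigma$ as a parameter along either family of rays, and then
\begin{equation}\label{mray}
dm=\tfrac12\,\Sigma F\,(dB/d\Sigma)^2\,d\Sigma .
\end{equation}

\subsection{Apparent horizon}

Call a triangle \emph{admissible} if $m\ge\Me$ in it. If the initial slice has an apparent horizon, every triangle with $v\ge0$ is admissible. Indeed, at the outermost apparent horizon $F=0$, so that $m=P\ge\Me$ there. The mass increases outward along the initial slice by (\ref{mray}). It then increases along each outgoing ray by (\ref{dm}). This is the only use we make of the horizon.

In an admissible triangle $P>m\ge\Me$, so by continuity $\Sigma>\Se$ and $P'>0$. Along an ingoing ray (\ref{dW}) reads $dW=NP'd\Sigma$, which gives $W-F_0=\int_\Sigma^\infty(1-N)P'd\Sigma\ge0$. Together with the time reversed statement, this shows that
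\begin{equation}\label{Wbound}
F_0\le W,\ \Wt\le F=F_0+\Delta .
\end{equation}

\section{Techniques}\label{sec:tech}

In sections \ref{sec:int}, \ref{sec:geom}, \ref{sec:decay} and \ref{sec:extract}, $\T$ is an arbitrary admissible triangle. Nothing is assumed to be small.

\subsection{Integrated estimates}\label{sec:int}

Integrals over $\T$ carry the measure $\frac12\Omega^2du\,dv=N\,d\Sigma\,dv$. Each current used below has zero flux through the AdS boundary, because $B=O(\ell^4)$. For such a current,
\begin{equation}\label{stokes}
\int_{\T[t,t']}\nabla\cdot J=\int_{v=t}J_u\,du-\int_{u=t'}J_v\,dv .
\end{equation}
Let
\begin{equation}
Y=\nabla\Sigma\cdot\nabla B=\frac{B_v}N-\frac{B_u}\Nt,\qquad Z=\frac{B_v}N+\frac{B_u}\Nt,
\end{equation}
so that $f|\nabla B|^2=Y^2-Z^2$. Let $S_{ab}$ be the trace-free part of $\nabla_aB\nabla_bB$. By (\ref{wave}), $\nabla^aS_{ab}=-3Y\nabla_bB/\Sigma$. By (\ref{ray}), the trace-free part of $\nabla_a\nabla_b\Sigma$ is $-\frac12\Sigma S_{ab}$. The current $J_a=-g(\Sigma)S_{ab}\nabla^b\Sigma$ therefore obeys
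\begin{equation}\label{mor}
\nabla\cdot J=-\tfrac12g'\,(Y^2+Z^2)+\frac{3g}\Sigma\,Y^2+\tfrac14g\Sigma\,\big(|\nabla B|^2\big)^2 .
\end{equation}
For $g\ge0$ the quartic term is non-negative, which is what allows large data. By (\ref{dm}), each null side contributes $\int g\,\Sigma^{-3}|dm|$ to (\ref{stokes}). Since $m<P(\Sigma)$, on either side we have
\[
\int\Sigma^{-3}|dm|\le\int_{\Se}^1s^{-3}P'(s)\,ds\le4 .
\]
The choice $g=1+(1+\Sigma)^{-1}$ then gives
\begin{equation}\label{mor1}
\int_\T\Big[\frac{3Y^2}\Sigma+\frac{Y^2+Z^2}{2(1+\Sigma)^2}\Big]\le16 .
\end{equation}

Next we bound $B$ itself. Fix $\Sigma_1>\Se$. Let $\zeta(\Sigma)$ be a non-decreasing cutoff which vanishes near $\Se$ and equals 1 for $\Sigma\ge\Sigma_1$. For $J=\zeta B^2\nabla\Sigma$ the right side of (\ref{stokes}) is non-positive, so
\[
\int_\T\zeta B^2\,\Box\Sigma\le2\int_\T\zeta|BY| .
\]
Since $m\ge\Me$,
\[
\Box\Sigma=2\Sigma+2m\Sigma^{-3}-4q\Sigma^{-5}\ge2\Sigma\,(1-\Se^6/\Sigma^6).
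\]
The Cauchy-Schwarz inequality and (\ref{mor1}) now give $\int_\T\zeta\Sigma B^2\le C(\Sigma_1)$.

To improve the weights near the boundary, take instead a cutoff $\zeta$ supported at radii so large that $\frac56\le\Sigma^2/f\le\frac76$. It can be chosen independently of the solution, because $0\le m\le M$. Use $g=\zeta\Sigma^2$ in (\ref{mor}), and add the current $-\frac32\zeta\Sigma^3B\nabla B$. Where $\zeta=1$, the total divergence is at least
\[
\Sigma\Big[\Big(2-\frac{3\Sigma^2}{2f}\Big)Y^2+\Big(\frac{3\Sigma^2}{2f}-1\Big)Z^2\Big]\ge\tfrac14\Sigma\,(Y^2+Z^2).
\]
Where $\zeta$ varies it is at least $-C(Y^2+Z^2+B^2)$, whose integral is already bounded.

The new flux on each side is at most $\frac32\int\zeta\Sigma^3|B\,dB/d\Sigma|\,d\Sigma$. It is bounded by Cauchy-Schwarz, because on the support of $\zeta$ Hardy's inequality and (\ref{mray}) give
\[
\int\Sigma^3B^2d\Sigma\le\tfrac14\int\Sigma^5(dB/d\Sigma)^2d\Sigma\le C\!\int|dm|\le CM .
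\]
Altogether,
\begin{equation}\label{mor2}
\int_{\T,\ \Sigma\ge\Sigma_1}\Sigma\,(Y^2+Z^2+B^2)\le C(\Sigma_1).
\end{equation}

Finally we bound the mass deficit. On the part of an ingoing ray with $\Sigma\ge\Sigma_1$, write $\Delta=\int dm$ and exchange the order of integration:
\[
\int\frac{\Delta}{\Sigma^4}\,N\,d\Sigma=\int dm(s)\int_{\Sigma<s}\frac{N\,d\Sigma}{\Sigma^4}.
\]
Since $N\le1$, $dW=NP'd\Sigma$ and $W>0$, the inner integral is at most $C(\Sigma_1)\min\{1,W(s)\}$. This is at most $C(\Sigma_1)W(s)/s^4$, because $W\ge F_0$. By (\ref{mray}),
\[
\Sigma^{-4}W\,dm=\tfrac12\Sigma\,(Y-Z)^2N\,d\Sigma .
\]
Integrating over $v$ and using (\ref{mor2}), we find
\begin{equation}\label{deficit}
\int_{\T,\ \Sigma\ge\Sigma_1}\Sigma^{-4}\Delta\le C(\Sigma_1).
\end{equation}

\subsection{Control of the geometry}\label{sec:geom}

\subsubsection*{Scale factor}

Fix $\Se<\Sigma_1<\Sigma_2<1$, and consider a point with $\Sigma<\Sigma_1$. The ingoing ray which reaches it has crossed the range $[\Sigma_1,\Sigma_2]$. In that range $N$ is at least its value at the point, and $\Delta>-F_0\ge c$. The value of $N$ at the point is thus at most $C\int_{\Sigma_1}^{\Sigma_2}\Delta N\,d\Sigma$.

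By (\ref{deficit}), $\int N\,dv\le C$ along the part of any outgoing ray with $\Sigma<\Sigma_1$. On such a ray
\[
N\,dv=\frac{2\,d\Sigma}{f}\ge\frac{2\Sigma^2\,d\Sigma}{P-\Me},
\]
and the last expression is not integrable at $\Se$, whether or not $q=0$. Hence $\Sigma\ge\Sigma_*$ in $\T$, for some $\Sigma_*>\Se$ depending only on $q$. In particular, (\ref{mor2}) and (\ref{deficit}) hold over all of $\T$.

Along an outgoing ray, $z=1/\Sigma$ obeys $dz/d\ell=\frac12z^4W$. The equilibrium function $z_0(\ell)$ obeys the same equation with $W$ replaced by $F_0$, and $z^4F_0=1-Mz^4+qz^6$ is a polynomial. So (\ref{Wbound}) implies $z_0\le z\le C\ell$, and therefore
\begin{equation}\label{Sigma}
\Sigma\asymp\max\{1,1/\ell\}.
\end{equation}
The deficit $\Delta$ decreases toward the boundary along the ray. Gronwall's inequality then gives, for any fixed $\ell_0$,
\begin{equation}\label{zz}
0\le z-z_0\le C(\ell_0)\,\ell^5\Delta\qquad(\ell\le\ell_0).
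\end{equation}

\subsubsection*{Redshift}

The function $h=(P'/\Sigma^2-2\kappa)/F_0$ is smooth on $[\Sigma_*,\infty)$, including at $\Sigma=1$, and $|h'|\le C\Sigma^{-4}$. Let $H$ be the primitive of $\Sigma^2h$ which equals $\ln F_0+\kappa\ell_{\rm eq}$ for $\Sigma>1$. Define
\begin{equation}
\Theta=\ln(\Sigma^2\Omega^2)+\kappa\ell-H(\Sigma)+\tfrac34B^2 .
\end{equation}
This function vanishes in equilibrium. For any solution it vanishes at the boundary, together with its first derivatives. We combine (\ref{omega}) with the identities
\[
\Box H=h'F+hP',\qquad (P'/\Sigma^2)'=h'F_0+hP',\qquad \Box B^2=2|\nabla B|^2-6BY/\Sigma
\]
to obtain
\begin{equation}
\Box\Theta=-h'\Delta-\tfrac92\,BY/\Sigma .
\end{equation}
Now $\Theta(u,v)=\frac12\int_{\T[v,u]}\Box\Theta$, so (\ref{mor2}) and (\ref{deficit}) give $|\Theta|\le C$.

We next show that $B$ is bounded. Equation (\ref{dm}) gives $\int B_u^2du\le C$, hence $B^2\le C\ell$. Only large $\ell$ needs attention. Put
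\[
E=e^{3B^2/8},\qquad X=\int_0^Be^{3s^2/8}ds ,
\]
so that $E\le C(1+X^2)$. For $\ell\ge1$ the bound on $\Theta$ says that $\Omega^{-2}\asymp e^{\kappa\ell}E^2$.

By (\ref{product}), at a point with $\ell\ge2$ at least one of $1/N$ and $1/\Nt$ is at most $Ce^{\kappa\ell/2}E$. Suppose it is $1/N$; the other case is the time reverse. Along the ingoing ray through the point, (\ref{dN}) gives
\[
\int_{3\ell/4}^\ell e^{\kappa\ell'}X_u^2\,d\ell'\le C/N\le Ce^{\kappa\ell/2}(1+X^2).
\]
By Cauchy-Schwarz, the values of $X$ at the two ends of this segment satisfy
\[
\big(1-Ce^{-\kappa\ell/8}\big)\big(1+|X(\ell)|\big)\le1+|X(3\ell/4)| .
\]
Choose $\ell_1\ge2$ with $Ce^{-\kappa\ell_1/8}\le\frac12$, and repeat this step until $\ell<\ell_1$. The successive values of $\ell$ form a geometric sequence, so the product of the prefactors is bounded below. Hence $X$ is bounded. Since $H=4\ln\Sigma+O(1)$, we conclude that
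\begin{equation}\label{redshift}
|B|\le C,\qquad \Omega^2\asymp\Sigma^2e^{-\kappa\ell}.
\end{equation}
Every admissible geometry thus has the equilibrium redshift, up to a bounded factor.

\subsubsection*{Effective potential}

By (\ref{wave}), the rescaled anisotropy function $\psi=\Sigma^{3/2}B$ satisfies the exact equation
\begin{equation}\label{psi}
\psi_{uv}+V\psi=0,\qquad V=\frac{\Omega^2}{16}\Big(15+\frac{9m}{\Sigma^4}-\frac{21q}{\Sigma^6}\Big).
\end{equation}
Let $V_0(\ell)$ be the equilibrium potential. Near the boundary, $V_0=\frac{15}4\ell^{-2}+O(\ell^2)$.

From (\ref{Wbound}) we have $F\ge W\Wt/F\ge W+\Wt-F\ge F-2\Delta$. With (\ref{product}) this gives $|\Omega^2-U(\Sigma)|\le\Delta/\Sigma^2$. So $V$ differs by at most $C\Delta z^2$ from the equilibrium potential evaluated at the same $z$. The $z$ derivative of that potential is $O(z^{-3})$. Using (\ref{zz}) and (\ref{redshift}), we obtain
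\begin{equation}\label{pot}
|V-V_0|\le C(\ell_0)\,\ell^2\Delta\quad(\ell\le\ell_0),\qquad |V|+|V_0|\le Ce^{-\kappa\ell}\quad(\ell\ge1).
\end{equation}

\subsection{Quasinormal mode gap}\label{sec:gap}

We need to know that every quasinormal mode $B=e^{sv}\beta(\Sigma)$ of the equilibrium brane has
\begin{equation}\label{gap}
\mathrm{Re}\,s<-\kappa/2 .
\end{equation}
The computed frequencies \cite{Sta,FY} are consistent with this. Here we prove it for all $0\le q<2$.

The mode equation is
\begin{equation}\label{mode}
(\Sigma^3U\beta')'+2s\Sigma^3\beta'+3s\Sigma^2\beta=0,
\end{equation}
with $\beta$ analytic at $\Sigma=1$ and $\beta\propto\Sigma^{-4}$ at infinity. Suppose that $\mathrm{Re}\,s\ge-\kappa/2$. For $s=0$ the analytic solution is constant, so we may assume $s\ne0$. Then $\beta(1)\neq0$ and $2(\kappa+s)\beta'(1)=-3s\beta(1)$.

Let a dot denote $U\,d/d\Sigma$, and define
\[
w=\frac{3U}{2\Sigma},\qquad \mu=\frac{\dot w}w=\Sigma+\frac{3M}{\Sigma^3}-\frac{5q}{\Sigma^5},\qquad y=w+\mu+2s+\frac{3s\beta}{\Sigma\beta'} .
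\]
Since $\mu(1)=2\kappa$, we have $y(1)=0$. Equation (\ref{mode}) becomes the Riccati equation
\[
\dot y=y^2-(2s+\mu)\,y+\dot\mu-w^2 .
\]
Wherever $y$ is finite and non-zero, it follows that
\begin{equation}\label{absy}
U\,\frac{d|y|}{d\Sigma}\le\big|\,|y|^2+\dot\mu-w^2\big|-(\mu-\kappa)|y| .
\end{equation}
We compare $|y|$ with
\[
R=\mu-\kappa+w=\tfrac52\Sigma+\tfrac32(1+q)\Sigma^{-3}-\tfrac72q\Sigma^{-5}-2+q .
\]
For $\Sigma\ge1$ this expression is linear in $q$, positive at $q=0$ and non-negative at $q=2$. Hence $R>0$. Direct substitution gives
\begin{align}
\dot R+(\mu-\kappa)R-(R^2+\dot\mu-w^2)&=\kappa w,\label{b1}\\
\dot R+(\mu-\kappa)R+(R^2+\dot\mu-w^2)&=w\big[\tfrac{16}3\Sigma+\tfrac{40}3q\Sigma^{-5}-6+3q\big]+2(\mu-\kappa)^2 .\label{b2}
\end{align}

Both right sides are positive for $\Sigma>1$. This is clear for (\ref{b1}). The bracket in (\ref{b2}) is positive if $\Sigma>\frac98$ or $q\ge\frac29$. In the remaining range the bracket exceeds $-\frac23$, while
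\[
w\le\tfrac32(\Sigma-\Sigma^{-3})<1,\qquad \mu-\kappa\ge\Sigma+3\Sigma^{-3}-2-q\ge\tfrac98+3(\tfrac89)^3-2-\tfrac29>1 .
\]

By (\ref{absy})--(\ref{b2}), $R-|y|$ would be strictly increasing at its first zero, which is impossible. So $|y|<R$ for all $\Sigma\ge1$. But $\beta\propto\Sigma^{-4}$ implies that, at infinity,
\[
\mathrm{Re}\,y-R\to\kappa+\tfrac54\,\mathrm{Re}\,s\ge\tfrac38\kappa>0 .
\]
This contradiction proves (\ref{gap}).

\subsection{Decay of the anisotropy function}\label{sec:decay}

We now show that, in $\T=\T[t,t']$,
\begin{equation}\label{decay}
\psi(u,v)^2\le\frac{C\,e^{-\kappa(v-t)}}{N(t',t)},\qquad
\psi(u,v)^2\le\frac{C\,e^{-\kappa(t'-u)}}{\Nt(t',t)} .
\end{equation}
The second bound is the time reverse of the first. To prove the first, set $t=0$ and use coordinates $(v,\ell)$. In terms of $\phi=\psi_u$, equation (\ref{psi}) reads
\begin{equation}
\partial_v\phi=\partial_\ell\phi-V\psi,\qquad\psi=\int_0^\ell\phi\,d\ell' .
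\end{equation}
Let $\mathcal H_\gamma$ be the space with norm $\|\phi\|_\gamma^2=\int_0^\infty e^{\gamma\ell}|\phi|^2d\ell$, where $\gamma=\kappa$ or $\frac32\kappa$. Note that $|\psi|\le C\|\phi\|_\gamma$. Outside $\T$ we continue $V$ by $V_0$, and the initial data by zero. By causality this does not change the solution in $\T$.

\subsubsection*{Static potentials}

Let $V_1$ be $V_0$ times a smooth non-increasing cutoff which equals 1 near $\ell=0$. We take its support so small that $e^{3\kappa\ell/2}V_1$ is non-negative and non-increasing. For $j=0,1$, define $L_j\phi=\partial_\ell\phi-V_j\psi$ on its maximal domain. Functions in this domain have $\psi=O(\ell^{3/2})$ and $\phi=O(\ell^{1/2})$, by variation of constants near $\ell=0$. Integration by parts therefore gives
\[
2\,\mathrm{Re}\,\langle\phi,L_1\phi\rangle_\gamma=-\gamma\|\phi\|_\gamma^2+\int(e^{\gamma\ell}V_1)'\,|\psi|^2d\ell\le-\gamma\|\phi\|^2_\gamma .
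\]
For $s>0$ the equation $(s-L_1)\phi=g$ can be solved for any compactly supported $g$. Indeed, extracting a factor $e^{s\ell/2}$ from $\psi$ turns the operator into the positive operator $-\partial_\ell^2+\frac14s^2+V_1$. The Lumer-Phillips theorem then gives $\|e^{vL_1}\|_\gamma\le e^{-\gamma v/2}$.

On $\mathcal H_{3\kappa/2}$ the difference $L_0-L_1$ is Hilbert-Schmidt, because $|V_0-V_1|\le Ce^{-\kappa\ell}$. We use two standard facts \cite[sec.~IV.2]{EN}.
\begin{itemize}
\item A compact perturbation of the generator does not change the essential growth bound $\omega_{\rm ess}$ of a semigroup.
\item For $\omega>\omega_{\rm ess}$, the spectrum in $\mathrm{Re}\,s\ge\omega$ consists of finitely many eigenvalues. The growth bound is the larger of $\omega_{\rm ess}$ and the spectral bound.
\end{itemize}
Here $\omega_{\rm ess}\le-\frac34\kappa$. At large $\ell$ the eigenvalue equation for $L_0$ has one solution analytic at the horizon, and another with $\phi\sim e^{s\ell}$. For $\mathrm{Re}\,s\ge-\kappa/2$ the latter is not in $\mathcal H_{3\kappa/2}$. An eigenfunction would thus be a quasinormal mode violating (\ref{gap}). Consequently, for some $\sigma>0$,
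\begin{equation}\label{semi}
\|e^{vL_0}\|_{3\kappa/2}\le Ce^{-(\kappa/2+2\sigma)v}.
\end{equation}

\subsubsection*{The true potential}

Let $\delta(v)=\|V-V_0\|_{3\kappa/2}$. By (\ref{pot}), $\delta$ is bounded, and for every $\ell_0\ge1$
\[
\delta(v)^2\le C(\ell_0)\int_0^{\ell_0}\ell^4\Delta\,d\ell+Ce^{-\kappa\ell_0/2},
\]
where the integral is restricted to $\T$. The time integral of the first term is at most $C(\ell_0)$, by (\ref{deficit}), (\ref{Sigma}) and (\ref{redshift}). Taking $\ell_0$ large, we find that for every $\epsilon>0$,
\begin{equation}\label{small}
\int_{v'}^v\delta\le\epsilon\,(v-v')+C(\epsilon).
\end{equation}

Write $\phi=\phi_1+\phi_2$ with $\phi_1=e^{vL_1}\phi(0)$, and put $K=\|\phi(0)\|_\kappa$. Then $|\psi_1|\le CKe^{-\kappa v/2}$, and
\[
\partial_v\phi_2=L_0\phi_2-(V-V_0)\psi_2-(V-V_1)\psi_1,\qquad\phi_2(0)=0 .
\]
Let $n(v)=e^{\kappa v/2}\|\phi_2\|_{3\kappa/2}$. Since $\|V-V_1\|_{3\kappa/2}\le C$, Duhamel's formula and (\ref{semi}) give
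\[
n(v)\le I(v)\equiv C_1\int_0^ve^{-2\sigma(v-v')}\big[\delta(v')\,n(v')+K\big]dv' .
\]
Hence $I'\le(C_1\delta-2\sigma)I+C_1K$. Using (\ref{small}) with $\epsilon=\sigma/C_1$, we get $I\le CK$. Therefore $|\psi|\le CKe^{-\kappa v/2}$.

\subsubsection*{The initial norm}

It remains to show that $K^2\le C/N(t',0)$. We have $\psi_u^2\le2\Sigma^3B_u^2+\frac92\Sigma\Sigma_u^2B^2$.

For $\ell\le1$ this is at most $C(\ell^{-3}B_u^2+\ell^{-5}B^2)$. By Hardy's inequality and (\ref{dm}), its integral is at most $C\int\Sigma^3B_u^2du\le CM$.

For $\ell\ge1$, (\ref{redshift}) and (\ref{dN}) give
\[
e^{\kappa\ell}\psi_u^2\le C\,\frac{\Sigma B_u^2+\Sigma_u^2}{\Omega^2}=C\Big(\partial_u\frac1N+\frac{|\Sigma_u|}{2N}\Big).
\]
Here $1/N$ is increasing and $\Sigma$ varies monotonically over a bounded range. The integral is therefore at most $C/N(t',0)$. Since $N\le1$, this proves (\ref{decay}).

\subsection{Extracting the pressure anisotropy}\label{sec:extract}

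With $t=\frac12(u+v)$, equation (\ref{psi}) is $\mathcal D\psi=0$, where $\mathcal D=\partial_\ell^2-\frac14\partial_t^2-V$. Near the boundary $\psi=b(t)(\ell/2)^{5/2}+O(\ell^{7/2})$. Take the test function
\[
\Phi=\zeta(\ell)\big[\ell^{-3/2}\chi(t-t_0)-\tfrac1{16}\ell^{1/2}\chi''(t-t_0)\big].
\]
The fixed cutoff $\zeta$ equals 1 near $\ell=0$, and is narrow enough that $\Phi$ is supported in $\T[t_0,t_0+\tau]$. The terms of order $\ell^{-7/2}$ and $\ell^{-3/2}$ cancel in $\mathcal D\Phi$, so $|\mathcal D\Phi|\le C$ by (\ref{pot}). Green's identity gives
\[
\iint\psi\,\mathcal D\Phi\;dt\,d\ell=2^{-1/2}\int\chi(t-t_0)\,b(t)\,dt .
\]
Hence
\begin{equation}\label{extract}
|\bar p(t_0)|\le C\sup_{\T[t_0,t_0+\tau]}|\psi| .
\end{equation}

\subsection{Radial evolution}\label{sec:radial}

To construct solutions we will prescribe a smooth function $b(t)$ and evolve inward in $\ell$. The first step is a standard Fuchsian argument. For the variables $\xi=(\ln(\ell\Sigma),\ln(\ell^2\Omega^2),B)$, equations (\ref{wave}) and (\ref{omega}) have the form
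\[
\xi_{uv}=\ell^{-2}G(\ell,\xi,\ell\,\partial\xi),
\]
with $G$ smooth. Subtract from $\xi$ a high order truncation of its near-boundary expansion, and measure the remainder $\xi_{\rm r}$ in the norm $\sup\ell^{-k}(|\xi_{\rm r}|+\ell|\partial\xi_{\rm r}|)$. Integration from the boundary along the rays gains a factor $O(1/k)$. For large $k$ and small $\ell$, the integral equation for $\xi_{\rm r}$ is therefore a contraction.

This gives a unique solution with the prescribed expansion. The same argument applied to the differentiated equations shows that it is smooth, and that it depends smoothly on parameters in $b$. By the Bianchi identity, $\Sigma^3$ times the $uu$ component of Einstein's equations is independent of $v$. It vanishes at the boundary, and hence everywhere. The same holds for the $vv$ component, so the constraints (\ref{ray}) are satisfied.

Away from the boundary we have a regular semilinear wave system, with $\ell$ as evolution variable. Its solution at $(u,v)$ depends only on $b$ in the interval $[v,u]$. It continues as long as the fields and their first derivatives stay bounded.

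They do stay bounded as long as $m\ge\Me$. Section~\ref{sec:geom} bounds the fields, and (\ref{Wbound}) bounds $\Sigma_u$ and $\Sigma_v$. Integrating (\ref{psi}), and then (\ref{omega}), along the rays bounds the remaining derivatives on any finite triangle.

\section{Results}\label{sec:res}

\subsection{The two-time inequality}

Let $0\le t_1\le t_2$, and consider the admissible triangle $\T[t_1,t_2+\tau]$. Equations (\ref{decay}) and (\ref{extract}) give
\begin{equation}
\bar p(t_2)^2\le\frac{Ce^{-\kappa(t_2-t_1)}}N,\qquad \bar p(t_1)^2\le\frac{Ce^{-\kappa(t_2-t_1)}}\Nt,
\end{equation}
with $N$ and $\Nt$ evaluated at the vertex. Each of these two quantities depends strongly on the state. Their product, however, is controlled by (\ref{product}), (\ref{redshift}) and $f\le C\Sigma^2$:
\begin{equation}
\frac1{N\Nt}=\frac f{\Omega^2}\le Ce^{\kappa(t_2-t_1)} .
\end{equation}
Hence $\bar p(t_1)^2\,\bar p(t_2)^2\le Ce^{-\kappa(t_2-t_1)}$. Since $\kappa=2\pi T$, this proves (\ref{main}).

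In particular, if a plasma starts with $|\bar p(0)|\ge a>0$, then $|\bar p(t)|\le\eta$ for all
\begin{equation}
t\ge\frac1{\pi T}\,\ln\frac{C}{a\,\eta},
\end{equation}
whatever else its initial data contain.

\subsection{Saturation and delay}

Let $\eta_1$, $\eta_2$ and $t_2$ obey (\ref{converse}), with $c$ to be chosen small. Put $\varphi=\chi/\!\int\chi^2$ and prescribe
\begin{equation}\label{two}
p(t)=\eta_1\varphi(t)+\eta_2\varphi(t-t_2),
\end{equation}
so that $\bar p(0)=\eta_1$ and $\bar p(t_2)=\eta_2$. We evolve inward in $\T[0,t_2+\tau]$ as in section~\ref{sec:radial}.

Assume that $\Delta\le M-\Me$ up to some value of $\ell$, so that section~\ref{sec:geom} applies there. We will show that in fact $\Delta\le\frac12(M-\Me)$. By continuity the solution then fills the whole triangle. Put $a_j=\eta_j^2+e^{-\kappa t_2}$, and divide the triangle into four regions.

\emph{The region $v\ge\tau$, $u\le t_2$.} It depends on neither pulse, so the solution there is the equilibrium one.

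\emph{The region $v\le\tau$, $u\le t_2$.} It depends only on the first pulse. For $\ell\le\tau+1$, smooth dependence on $\eta_1$ shows that $\psi$ and $\partial\psi$ are $O(\eta_1)$ and that $\Delta=O(\eta_1^2)$. For larger $\ell$ we integrate (\ref{psi}) along the rays. Since $|V|\le Ce^{-\kappa\ell}$ and $\int\ell e^{-\kappa\ell}d\ell<\infty$, Gronwall's inequality gives $|\psi_u|+|\psi_v|\le C\eta_1$.

Now let $u\ge\tau+1$. Since $\psi(u,\tau)=0$, we have $|\psi|\le C\eta_1$ and $|B_v|\le C\eta_1$. By (\ref{dW}), $\Wt(u,v)\le\Wt(u,\tau)\le Ce^{-\kappa u}$. So $N=\Sigma^2\Omega^2/\Wt$ is bounded below, and (\ref{dm}) gives
\[
\Delta(u,v)=\int_v^\tau\frac{\Sigma^3B_v^2}N\,dv'\le C\eta_1^2 .
\]
On the edge $u=t_2$ it follows that $W\le F_0(\Sigma(t_2,\tau))+\Delta\le Ca_1$.

\emph{The region $v\ge\tau$, $u\ge t_2$.} By time reversal $\Delta\le C\eta_2^2$ here, and $\Wt\le Ca_2$ on the edge $v=\tau$.

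\emph{The region $v\le\tau$, $u\ge t_2$.} This is where the pulses cross. By (\ref{dW}), the bounds $W\le Ca_1$ and $\Wt\le Ca_2$ extend from the edges to the whole region. Then (\ref{product}) and (\ref{redshift}) give $F\le Ca_1a_2e^{\kappa t_2}$. On the edge $u=t_2$ we have $P>m\ge M-C\eta_1^2$. Across the region $P$ changes by at most $Ca_2$, because $|\Sigma_u|\le C\Wt$. Therefore
\begin{equation}\label{cross}
\Delta=M-P+F\le C\big(\eta_1^2+\eta_2^2+e^{-\kappa t_2}+\eta_1^2\eta_2^2\,e^{\kappa t_2}\big).
\end{equation}
For small enough $c$ in (\ref{converse}), $\Delta\le\frac12(M-\Me)$ in all four regions, as required.

It remains to supply an apparent horizon. On the slice $v=0$, continue $B(\Sigma)$ smoothly inward past the vertex, turning off $dB/d\Sigma$ over a short interval. By (\ref{mray}), $m$ stays above $\Me$ if the interval is short enough. Further in, $m$ and $N>0$ are constant, so $F=P-m$ reaches zero at some $\Sigma>\Se$. We have obtained smooth initial data with an apparent horizon, whose evolution gives (\ref{two}) for $0\le t\le t_2+\tau$.

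This proves the second statement of the introduction. Taking $\eta_1=\eta_2=\eta$ and $\eta^2=c\,e^{-\pi Tt_2}$ gives the lower bound in (\ref{duration}), and (\ref{main}) gives the upper bound. Taking $\eta_1=0$ gives a response of fixed shape and amplitude after an arbitrarily long delay.

\subsection{Onset time}

The time at which the response begins can be given exactly. Suppose that the support of $B(0,r)$ has its outer edge at a radius $r_*$ outside the equilibrium horizon. On the initial slice $\Delta=0$ for $r\ge r_*$. By (\ref{dm}), any triangle whose past side lies in that range contains the equilibrium solution. So $p(t)=0$ for $t\le\ell_{\rm eq}(r_*)$.

Conversely, suppose $p$ vanished on a longer interval $[0,t]$. Uniqueness of the radial evolution would then force $B=0$ on $\T[0,t]$, contrary to the definition of $r_*$. The onset time is therefore, in general units,
\begin{equation}\label{onset}
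t_{\rm on}=2\int_{r_*}^\infty\frac{dr}{U(r)}=\frac2{r_*}\Big[1+\frac{4\varepsilon}{15\,r_*^4}-\frac{\rho^2}{21\,r_*^6}+O\Big(\frac{\varepsilon^2}{r_*^8}\Big)\Big],
\end{equation}
for a pulse of any amplitude.

This makes precise the light travel picture of refs.~\cite{H2,FY}. It is the exact counterpart, for the onset, of the fit $t_{\rm peak}\approx2.04/r_{\rm eff}$. The charge first enters at relative order $r_*^{-6}$. The integral diverges logarithmically as $r_*$ approaches the horizon, and the delayed solutions constructed above have $r_*-1\asymp e^{-\kappa t_2}$.

\section{Discussion}\label{sec:disc}

The last term in (\ref{cross}) suggests a simple reading of our results. An anisotropy $\eta_1$ at time $t_1$ leaves behind infalling radiation with energy of order $\eta_1^2$. An anisotropy $\eta_2$ at a later time $t_2$ requires outgoing radiation with energy of order $\eta_2^2$. The two cross near the horizon with a relative boost $e^{2\pi T(t_2-t_1)}$. As for thin shells \cite{DtH,Red}, the mass behind the crossing is lowered by the product of these three factors. An apparent horizon puts a floor under that mass. The exponent in (\ref{main}) is thus half the Lyapunov exponent $2\pi T$ of ref.~\cite{SS}, which explains why the charge enters only through the temperature.

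The bound is a nonlinear effect. In the linearized theory, radial evolution produces a solution with any prescribed smooth $p(t)$ on any finite interval, so the maximal duration is infinite. The near-linearity found in refs.~\cite{H1,H2,FY} therefore cannot extend to all initial data. Two responses of fixed size, however small, cannot be superposed once their separation is large enough.

For the same reason, (\ref{duration}) is not a statement about the lowest quasinormal frequency, whose ratio to $T$ does vary with the charge. That frequency governs the late time tail of an individual solution. The spectrum enters our argument only through the inequality (\ref{gap}).

Several limits should be kept in mind.
\begin{itemize}
\item We have not evaluated the constants in (\ref{main}) and (\ref{converse}), and we do not claim that they are uniform as $\rho\to\rho_{\max}$. Equation (\ref{duration}) fixes the leading coefficient, but gives no numerical value at the customary threshold $\eta=0.1$.
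\item The bound concerns the anisotropy measured with a fixed time resolution, which may be as fine as one wishes.
\item We assume an initial apparent horizon, as did ref.~\cite{FY}. Some of the data sampled in ref.~\cite{H2} have none. These are covered only when $m\ge\Me$ in the relevant triangle.
\item We have not shown that the delayed states can be prepared by boundary sources.
\end{itemize}

\section{Conclusion}

The time a homogeneous holographic plasma takes to isotropize has two parts. The wait before an anisotropy appears is a light travel time, which depends on the initial data and can be arbitrarily long. The duration of the anisotropy is bounded independently of the data. Its maximal value is $(2/\pi T)\ln(1/\eta)$ at leading order, for every charge density below extremality.

The magnetized plasma of ref.~\cite{FY} is not covered by our proof. The focusing equations (\ref{ray}) and the identities (\ref{product}) remain valid in a magnetic field. What is missing is an integrated estimate relative to the anisotropic magnetic brane, and a proof of the gap (\ref{gap}) for that background. It would be interesting to know whether (\ref{duration}) holds there as well.

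\begin{thebibliography}{99}
\bibitem{Mal} J.~Maldacena, \emph{The large $N$ limit of superconformal field theories and supergravity}, hep-th/9711200.
\bibitem{CY} P.~Chesler and L.~Yaffe, \emph{Horizon formation and far-from-equilibrium isotropization in supersymmetric Yang-Mills plasma}, arXiv:0812.2053.
\bibitem{H1} M.~Heller, D.~Mateos, W.~van der Schee and D.~Trancanelli, \emph{Strong coupling isotropization of non-Abelian plasmas simplified}, arXiv:1202.0981.
\bibitem{H2} M.~Heller, D.~Mateos, W.~van der Schee and M.~Triana, \emph{Holographic isotropization linearized}, arXiv:1304.5172.
\bibitem{FY} J.~Fuini and L.~Yaffe, \emph{Far-from-equilibrium dynamics of a strongly coupled non-Abelian plasma with non-zero charge density or external magnetic field}, arXiv:1503.07148.
\bibitem{JK} S.~Janiszewski and M.~Kaminski, \emph{Quasinormal modes of magnetic and electric black branes versus far from equilibrium anisotropic fluids}, arXiv:1508.06993.
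\bibitem{ACF} T.~Andrade, J.~Casalderrey-Solana and A.~Ficnar, \emph{Holographic isotropisation in Gauss-Bonnet gravity}, arXiv:1610.08987.
\bibitem{CRN} R.~Critelli, R.~Rougemont and J.~Noronha, \emph{Homogeneous isotropization and equilibration of a strongly coupled plasma with a critical point}, arXiv:1709.03131.
\bibitem{CK} C.~Cartwright and M.~Kaminski, \emph{Correlations far from equilibrium in charged strongly coupled fluids subjected to a strong magnetic field}, arXiv:1904.11507.
\bibitem{HS} G.~Holzegel and J.~Smulevici, \emph{Stability of Schwarzschild-AdS for the spherically symmetric Einstein-Klein-Gordon system}, arXiv:1103.3672.
\bibitem{DW} J.~Dunn and C.~Warnick, \emph{Stability of the toroidal AdS Schwarzschild solution in the Einstein--Klein-Gordon system}, arXiv:1807.04986.
\bibitem{QMD} M.~Qi, A.~Milekhin and L.~Delacr\'etaz, \emph{Planckian bound on the local equilibration time}, arXiv:2602.17638.
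\bibitem{DtH} T.~Dray and G.~'t~Hooft, \emph{The effect of spherical shells of matter on the Schwarzschild black hole}, Commun.\ Math.\ Phys.\ \textbf{99} (1985) 613.
\bibitem{Red} I.~Redmount, \emph{Blue-sheet instability of Schwarzschild wormholes}, Prog.\ Theor.\ Phys.\ \textbf{73} (1985) 1401.
\bibitem{SS} S.~Shenker and D.~Stanford, \emph{Black holes and the butterfly effect}, arXiv:1306.0622.
\bibitem{DR} M.~Dafermos and I.~Rodnianski, \emph{A proof of Price's law for the collapse of a self-gravitating scalar field}, gr-qc/0309115.
\bibitem{War} C.~Warnick, \emph{On quasinormal modes of asymptotically anti-de Sitter black holes}, arXiv:1306.5760.
\bibitem{Sta} A.~Starinets, \emph{Quasinormal modes of near extremal black branes}, hep-th/0207133.
\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer (2000).
\end{thebibliography}

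\end{document}
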